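# Catalytic Branching Networks with Vanishing Drift: Uniqueness in Law at the Optimal Hölder Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The martingale problem for a catalytic branching network is shown to be well posed when the drift is only nonnegative on the boundary of the orthant. The result holds for every initial law, and for additive, multiplicative and self-catalysis on any network. It removes from a theorem of Kliem the strict positivity of the drift and the restrictions on the initial law and on the network. At points not covered by that theorem we require branching coefficients of class $C^{1/2}$ and a Lipschitz drift, which has to be $C^{1,1}$ where a type, its catalytic rate and its drift vanish together. Counterexamples show that none of these exponents can be lowered.

## 1. INTRODUCTION

### 1.1. Catalytic branching networks

This paper concerns uniqueness in law for the system

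$$dx^{(j)}_t=b_j(x_t)\,dt+\sqrt{2\gamma_j(x_t)\,c_j(x_t)\,x^{(j)}_t}\;dB^j_t,\qquad j=1,\dots,d,\tag{1}$$

on $\mathbb R_+^d$. The coordinate $x^{(j)}$ is the mass of type $j$. The catalytic rate $c_j\ge0$ records how the types stimulate the branching of type $j$, and $\gamma_j>0$ modulates that rate. For solutions to stay in the orthant one needs $b_j\ge0$ on $\{x_j=0\}$.

Without catalysis ($c_j\equiv1$), Athreya, Barlow, Bass and Perkins [1] proved uniqueness for continuous coefficients and a drift that is strictly positive on the boundary. Bass and Perkins [2] showed that nonnegativity suffices if the coefficients are Hölder continuous.

With catalysis, Dawson and Perkins [6] treated Hölder coefficients and one catalyst per type. Bass and Perkins [3] extended this to continuous coefficients, and Kliem [10] extended it to sums of catalysts. All three papers need a strictly positive drift on the boundary, and they exclude starting points at which a type and its catalysts are absent together. The question of such starting points is raised in [3].

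Pathwise uniqueness is known in certain cases where extinct types cannot reappear [5, 9]. Xiong and Xu [13] recently proved it for cyclic networks with $C^2$ coefficients and an interior starting point, under a lower bound on the drift.

Our aim is the analogue of [2] for catalytic networks, that is, uniqueness under the necessary boundary condition alone.

### 1.2. Comparison with Kliem [10]

The proof in [10] rests on the smoothing property of a frozen semigroup, which comes from negative moments of the time integral of a catalyst. If the drift may vanish, a catalyst can remain at zero. Its reactants then follow ordinary differential equations and the smoothing is lost. We show that the theorem of [10] becomes false in this situation, even for a $C^1$ drift, and we determine the regularity that restores it.

We use Bernstein's method in place of smoothing: a weighted sum of squares of derivatives of the resolvent is shown to be a subsolution. Two ingredients are classical. The gradient of a nonnegative $C^{1,1}$ function is controlled by its square root, as in Oleinik's estimates (see [12, Section 3.2]). Differentiating a Feller operator increases its drift, as in Ethier [7].

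The exponent $1/2$ was suggested by Kulik and Scheutzow [11]. They prove weak uniqueness by a coupling method for nondegenerate delay equations whose diffusion coefficient is Hölder of order greater than $1/2$. The new element here is a system of weights that handles the square-root boundary, the vanishing rates and the endpoint $1/2$ together.

### 1.3. The model

The generator of (1) is

$$\mathcal Af=\sum_j\big(\gamma_jc_jx_j\,\partial_j^2f+b_j\,\partial_jf\big).$$

A solution of $MP(\mathcal A,\nu)$ is a law on $C(\mathbb R_+,\mathbb R^d_+)$ with initial distribution $\nu$ under which $f(x_t)-\int_0^t\mathcal Af(x_s)\,ds$ is a local martingale for every $f\in C_b^2$.

Given a directed graph on $\{1,\dots,d\}$, let $C_j$ be the set of $i$ for which $(i,j)$ is an edge. The *additive network* has $c_j=\sum_{i\in C_j}x_i$ and the *multiplicative network* has $c_j=\prod_{i\in C_j}x_i$. In both, $c_j=1$ if $C_j=\emptyset$. Put

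$$\mathcal S=\{x\in\mathbb R^d_+:\ x_j+c_j(x)>0\text{ for all }j\}.$$

**Hypothesis 1.1.** The functions $\gamma_j>0$, $c_j\ge0$ and $b_j$ are continuous on $\mathbb R_+^d$, $|b_j(x)|\le C(1+|x|)$, and $b_j(x)\ge0$ when $x_j=0$.

Kliem's result [10, Theorem 1.6 and Lemma 1.5] is the following. Consider an additive network without loops whose coefficients are locally Hölder and satisfy Hypothesis 1.1. Suppose that at every $x$

$$b_j(x)>0\quad\text{whenever $x_j=0$ and $j$ belongs to an edge.}\tag{2}$$

Then for every law $\nu$ on $\mathcal S$ the problem $MP(\mathcal A,\nu)$ has a unique solution, and this solution never leaves $\mathcal S$.

### 1.4. Statement of the main results

Functions in a Hölder class on the orthant are understood to be restrictions of such functions on $\mathbb R^d$.

**Definition 1.2.** A point $x^0\in\mathbb R^d_+$ is *regular* if the following hold for every $j$ in some neighbourhood of $x^0$:

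1. $\gamma_j\in C^{1/2}$, $c_j\in C^{1,1}$, and $b_j$ is Lipschitz;
2. $b_j\in C^{1,1}$, in case $x_j^0=c_j(x^0)=b_j(x^0)=0$.

**Theorem 1.3.** *Under Hypothesis 1.1, suppose that every point is regular. Then $MP(\mathcal A,\nu)$ has exactly one solution for every probability $\nu$ on $\mathbb R^d_+$.*

The condition on $c_j$ holds for all additive and multiplicative networks, with or without loops. The conditions on $b$ hold for every affine drift that preserves the orthant.

The proof is local, so it combines with Kliem's theorem to give a statement containing both.

**Corollary 1.4.** *Consider an additive network without loops that satisfies Hypothesis 1.1, and a relatively open set $U\subset\mathbb R_+^d$. Suppose that each point of $U$ either is regular, or lies in $\mathcal S$, satisfies (2) and has a neighbourhood on which the coefficients are Hölder. Then all solutions of $MP(\mathcal A,\nu)$ have the same law up to the exit time from $U$.*

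Kliem's theorem is the case where $U=\mathcal S$ and all points are of the second kind.

Each of the four exponents in Definition 1.2 is optimal.

**Theorem 1.5.** *Theorem 1.3 becomes false after any one of the following changes to Definition 1.2.*

*(a) $\gamma_j\in C^{1/2}$ is replaced by $\gamma_j\in C^\vartheta$, for any $\vartheta<1/2$. Moreover, if $k\ge1$ and $\vartheta<1/(k+1)$, there is a counterexample with $b\in C^k$.*

*(b) The Lipschitz condition on $b_j$ is replaced by $b_j\in C^\vartheta$, for any $\vartheta<1$.*

*(c) $b_j\in C^{1,1}$ is replaced by $b_j\in C^{1,\vartheta}$, for any $\vartheta<1$.*

*(d) $c_j\in C^{1,1}$ is replaced by $c_j\in C^{1,\vartheta}$, for any $\vartheta<1$.*

*In (a)–(c) the counterexample is an additive network without loops, started in $\mathcal S$.*

We do not determine how far the exponent $1/2$ can be lowered when the drift is smoother than Definition 1.2 requires. By (a), no finite degree of smoothness permits all Hölder exponents.

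### 1.5. Outline of the proof

Existence is standard. Evaluate the coefficients at $(x_1^+,\dots,x_d^+)$ and apply Skorokhod's existence theorem. A negative coordinate has no noise and a nonnegative drift, so the solution stays in the orthant. It does not explode, because $e^{-Ct}(1+\sum_jx^{(j)}_t)$ is a nonnegative local supermartingale. Uniqueness is proved in three steps.

*Step 1: Reduction of the problem.* Suppose that near $x^0$ the coefficients agree with those of a well-posed problem. Then the original problem, stopped on leaving a neighbourhood of $x^0$, has a unique solution. These local statements patch together to give uniqueness up to the exit time from the union of the neighbourhoods; see [8, Section 4.6] or [12, Section 6.6].

Let $x^0$ be regular. For large $M$ the function $b_j+Mx_j$ is nonnegative near $x^0$ in the orthant, and it is positive at $x^0$ if $x_j^0>0$. Take a smooth $0\le\chi\le1$ with small support, equal to $1$ near $x^0$. Replace $\gamma_j$ and $c_j$ by $\chi\gamma_j+1-\chi$ and $\chi c_j+1-\chi$. Put $\beta_j=\chi(b_j+Mx_j)+1-\chi$ and $m=M\chi$. It thus suffices to prove uniqueness under the following condition.

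**(H)** $b_j=\beta_j-mx_j$. The functions $\gamma_j-1$, $c_j-1$, $\beta_j-1$ and $m$ have compact support in $\mathbb R^d$. We have $\gamma_j\in C^{1/2}$ and $c_j\in C^{1,1}$, and $\beta_j,m$ are Lipschitz. On the orthant, $\inf\gamma_j>0$ and $c_j,\beta_j\ge0$. There is a set $J$ of types such that $\inf_{\mathbb R^d_+}(c_j+\beta_j)>0$ for $j\in J$, and $\beta_j\in C^{1,1}$ for $j\notin J$.

We assume (H) until the end of Section 3.

*Step 2: Regularization of the generator.* Multi-indices are denoted by $\alpha$ and $\mu$. We always write $n=|\alpha|$, $r=|\mu|$ and $u_\alpha=\partial^\alpha u$.

Fix an even probability density $\varphi$ supported in the unit ball with $|\varphi_\mu|\le C^{r+1}r!^2$, and let $\varphi^h=h^{-d}\varphi(\cdot/h)$. Let $0<h\le\epsilon\le1/64$. Put $\kappa_j=h$ for $j\in J$ and $\kappa_j=h^2$ otherwise. Define

$$\gamma_j^h=\gamma_j*\varphi^h,\quad m^h=m*\varphi^h,\quad c^h_j=c_j*\varphi^h+K_1h^2,\quad\beta_j^h=\beta_j*\varphi^h+K_1\kappa_j .$$

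For a suitable constant $K_1$,

$$|\gamma_j^h-\gamma_j|\le Ch^{1/2},\quad|m^h-m|\le Ch,\quad h^2\le c_j^h-c_j\le Ch^2,\quad\kappa_j\le\beta^h_j-\beta_j\le C\kappa_j.\tag{3}$$

These functions are constant outside a fixed closed ball $\mathbb B$. For $\psi=\gamma_j^h,m^h,c_j^h,\beta_j^h$ and $r\ge1$ we have

$$h^r|\psi_\mu|\le C^rr!^2\,\omega,\qquad\omega=h^{1/2},\ h,\ h^2,\ \kappa_j\ \text{ respectively},\tag{4}$$

except when $r=1$ and $\psi$ is $c_j^h$, or is $\beta_j^h$ with $j\notin J$. In these cases, on the orthant,

$$|\partial_k\psi|\le C,\qquad x_k(\partial_k\psi)^2\le C\psi.\tag{5}$$

To see (5), first take the unmollified function. Let $K$ bound its first and second derivatives, and let $p=|\partial_k\psi(x)|$. Moving a distance $t=\min(x_k,p/K)$ along the $k$th axis in the direction of decrease keeps us in the orthant and shows that $\psi(x)\ge pt/2$. This gives (5) on $\mathbb B$. Mollification changes the gradient by $O(h)$, which the lower bounds in (3) absorb.

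Set

$$\mathcal A_h=\sum_j\Big((\gamma^h_jc^h_j+\epsilon^{-2}h^2)\,x_j\partial_j^2+(\beta_j^h-m^hx_j)\,\partial_j\Big),\qquad\mathcal A_0=\mathcal A.$$

We write $\mathcal A_h^x$ for the operator obtained by freezing $\gamma_j^h,c_j^h,\beta_j^h,m^h$ at $x$. The explicit coordinate factors are not frozen. Where necessary we denote the running variable by $y$.

*Step 3: A key estimate.* Let $\mathcal G$ be the Fréchet space of $u\in C^\infty(\mathbb R_+^d)$ such that

$$|u|_\zeta=\sup_{\alpha,x}\ e^{-\zeta n^2}|u_\alpha(x)|\prod_j(1+x_j)^{\alpha_j/2}<\infty\quad\text{for all }\zeta>0.$$

For $h>0$ the operator $\mathcal A_h$ is continuous on $\mathcal G$. For large $\lambda$ and $f\in\mathcal G$ we shall find $h_k\downarrow0$ and $u^k\in\mathcal G$ with $(\lambda-\mathcal A_{h_k})u^k=f$ such that every solution for $\mathcal A$ satisfies

$$E\int_0^\infty e^{-\lambda t}\,|(\mathcal A_{h_k}-\mathcal A)u^k|^2(x_t)\,dt\le C_f\,4^{-k}.\tag{6}$$

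This identifies the resolvent of every solution.

### 1.6. Weighted quadratic forms

Let $\eta\in(0,1]$ and $q\in[1/2,1)$. Put

$$\ell_n=\eta q^n(n+1)^{-3},\qquad\rho_n=\ell_0\cdots\ell_{n-1},\qquad\rho_0=1.$$

Then $\ell_n/16\le\ell_{n+1}\le\ell_n\le1$. With $T=2^{15}$, let $\theta_1=1$, $\theta_2=T$ and $\theta_k=T^3$ for $k\ge3$. Define the following functions of $x$:

$$\bar c_j=c_j^h+\epsilon^{-2}h^2,\qquad\sigma_j=h^2+\epsilon h\frac{(c^h_j)^2}{c_j^h+h},\qquad s_j=h^2+\frac{\sigma_j^2}{\sigma_j+\epsilon x_j},$$

$$\pi_\alpha=\rho_n^2\prod_{j:\alpha_j\ge1}\theta_{\alpha_j}h^2x_j(s_jx_j)^{\alpha_j-1},\qquad S_\alpha=1+\sum_{j:\alpha_j\ge1}\frac{\sigma_j}{h^2},$$

$$w_\alpha=\pi_\alpha S_\alpha,\qquad\Lambda_\alpha=\sum_{j:\alpha_j\ge1}\frac{\bar c_j}{\sigma_j}.$$

The Bernstein function is $\mathcal E[u]=\mathcal E[u,u]$, where

$$\mathcal E[u,v]=\sum_\alpha w_\alpha u_\alpha v_\alpha.$$

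Roughly, it measures $u$ at distance $h$ in the coordinates $\sqrt{x_j}$. The factor $S_\alpha$ allows one derivative to be measured at the larger distance $\sqrt{\sigma_j}$, and this pays for the error $h^{1/2}$ in $\gamma_j$. The factors $s_j$ do the same for higher derivatives in the layer where $x_j$ is at most of order $\sigma_j$. In that layer the first derivative alone does not give a subsolution.

Source terms are measured by

$$\|F\|^2=\sum_\alpha\ell_n^2\pi_\alpha F_\alpha^2,\qquad\|F\|_\circ^2=\sum_{\alpha\ne0}\ell_n^2\pi_\alpha F_\alpha^2,\qquad\|F\|_w^2=\sum_\alpha\ell_n^2w_\alpha F_\alpha^2,$$

and, for $\lambda\ge1$, by $[F]=\lambda^{-1}F^2+\|F\|_\circ^2$.

For $g,a\in\mathbb R_+^d$ put $\mathcal D^{g,a}=\sum_\alpha D_\alpha^{g,a}$, where

$$D^{g,a}_\alpha[u]=w_\alpha\sum_j\Big(g_jx_ju_{\alpha+e_j}^2+\frac{g_j\alpha_j(\alpha_j-1)+a_j1_{\{\alpha_j\ge1\}}}{x_j}\,u_\alpha^2\Big).$$

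We use three dissipation forms:

- $\mathcal D=\mathcal D^{\bar c,\beta^h}$;
- $\mathcal V=\mathcal D^{g,a}$ with $g_j=\epsilon^{-2}h^2$ and $a_j=\epsilon^{-1}\sigma_j$;
- $\mathcal R[u]=\sum_{\alpha\ne0}\big(D_\alpha^{\bar c,\beta^h}[u]+w_\alpha u_\alpha^2\big)$.

All these forms and norms are functions of $x$. For $u\in\mathcal G$ the Gaussian decay of $\rho_n$ makes them bounded and continuous on the closed orthant, and $\mathcal E[u]$ may be differentiated twice term by term. It is therefore enough to prove pointwise inequalities in the open orthant. Subscripts $h,\eta$ are added when these parameters vary.

**Convention 1.6.** Constants depend only on $d$, $\varphi$ and the bounds in (H). They never depend on $x,h,\eta,q,\lambda$ or the multi-indices unless this is indicated. They do not depend on $\epsilon$ until it is fixed in Proposition 2.6.

### 1.7. Outline of the paper

Section 2 proves a differential inequality for $\mathcal E[u]$ and compares the forms at different scales. Section 3 solves the regularized equations and proves (6), Theorem 1.3 and Corollary 1.4. Section 4 contains the counterexamples.

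## 2. PROPERTIES OF THE WEIGHTED FORMS

### 2.1. Bounds on the weights

The definitions give

$$h^2\le s_j\le2\sigma_j,\qquad\tfrac12\epsilon hc_j^h\le\sigma_j\le C\epsilon h\sqrt{\bar c_j},\qquad x_js_j\le Ch^2(1+x_j).\tag{7}$$

Since $\inf(c_j+\beta_j)>0$ for $j\in J$, it follows from (3) and (7) that

$$\beta_j^h\le C(\beta_j+\epsilon^{-1}\sigma_j)\ \text{ for all }j,\qquad h^2\le C\epsilon^{-1}\sigma_j\beta_j^h\ \text{ for }j\in J.\tag{8}$$

**Lemma 2.1.**

*(a) $\ell_n^2x_j\max(h^2w_\alpha,\sigma_j\pi_\alpha)\le w_{\alpha+e_j}\le C\ell_n^2x_j\sigma_jw_\alpha$.*

*(b) $\pi_{\alpha+e_j}\le C\ell_n^2h^2\min\big((1+x_j)\pi_\alpha,\ x_jw_\alpha\big)$.*

*(c) For $\alpha\neq0$ we have $1\le S_\alpha\le C\epsilon^2\Lambda_\alpha$. Moreover,*

$$\sum_\alpha\ell_n^{-2}\Lambda_\alpha w_\alpha u_\alpha^2\le C\mathcal D[u],\qquad\mathcal R[u]\le C\mathcal D[u].$$

*(d) $|\mathcal E[u,F]-uF|\le C\epsilon\,\mathcal D[u]^{1/2}\|F\|_\circ$.*

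*Proof.* If $\alpha_j=0$, then $\pi_{\alpha+e_j}=\ell_n^2h^2x_j\pi_\alpha$ and $S_{\alpha+e_j}=S_\alpha+\sigma_j/h^2$. If $\alpha_j\ge1$, then $\pi_{\alpha+e_j}=(\theta_{\alpha_j+1}/\theta_{\alpha_j})\ell_n^2s_jx_j\pi_\alpha$ and $S_{\alpha+e_j}=S_\alpha\ge\sigma_j/h^2$. With (7) this gives (a) and (b).

By (7), $1\le\sigma_j/h^2\le C\epsilon^2\bar c_j/\sigma_j$, which is the first claim of (c). By (a), $(\bar c_j/\sigma_j)w_\alpha\le C\ell_n^2\bar c_jx_jw_{\alpha-e_j}$ when $\alpha_j\ge1$. Summing gives the rest of (c). Part (d) follows from Cauchy–Schwarz and (c), since $w_\alpha/\Lambda_\alpha\le C\epsilon^2\pi_\alpha$. ∎

Next we show that the weights vary slowly. Write $w_\alpha=p_\alpha x^\alpha$, and for $f>0$ put

$$N(f)=\sum_j\bar c_j\Big(\frac{|\partial_jf|}f+x_j\frac{(\partial_jf)^2}{f^2}+x_j\frac{|\partial_j^2f|}f\Big).$$

**Lemma 2.2.** *We have $N(p_\alpha)\le C\epsilon n^2\Lambda_\alpha$. Also, for some $\xi\in[0,(\alpha_j-1)^+]$,*

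$$|\partial_j\log p_\alpha+\xi/x_j|\le C\epsilon n\Lambda_\alpha.$$

*Proof.* Write $\sigma_k=\Sigma(c)$ with $c=c_k^h$. Then $0\le\Sigma'\le2\epsilon c$, $c\Sigma'\le2\Sigma$ and $0\le\Sigma''\le2\epsilon$. By (4) and (5),

$$|\partial_j\sigma_k|+x_j|\partial_j^2\sigma_k|\le C\epsilon c,\qquad x_j(\partial_j\sigma_k)^2\le C\epsilon c\,\sigma_k.$$

Hence $N(\sigma_k)\le C\epsilon\bar c_k/\sigma_k$. The same bound holds for $N(\sigma_k+\epsilon x_k)$, because $\epsilon/(\sigma_k+\epsilon x_k)$ and $\epsilon^2x_k/(\sigma_k+\epsilon x_k)^2$ are both at most $\epsilon/\sigma_k$.

The functional $N$ satisfies $N(f+g)\le N(f)+N(g)$ and $N(\prod_{i\le l}f_i^{\pm1})\le Cl\sum_iN(f_i)$. Thus $N(s_k)\le C\epsilon\bar c_k/\sigma_k$ and $N(S_\alpha)\le C\epsilon\Lambda_\alpha$. Since $p_\alpha$ is a constant multiple of $S_\alpha\prod_ks_k^{(\alpha_k-1)^+}$, the first claim follows.

For the second, note that the derivatives of $\log s_k$ and $\log S_\alpha$ with respect to $\log\sigma_k$ lie in $[0,2]$, and that $|\partial_j\log\sigma_k|\le C\epsilon\bar c_k/\sigma_k$. At fixed $\sigma_j$, the derivative of $\log s_j$ in $x_j$ lies in $[-1/x_j,0]$. ∎

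### 2.2. The frozen operator

The next inequality is the reason why no lower bound on the drift is needed.

**Lemma 2.3.** *Let $x>0$, $P_k>0$ and $v_k\in\mathbb R$ for $k\ge0$. Suppose that the ratios $t_k=P_{k+1}/P_k$ satisfy $32t_0\le t_1+x$ and $t_1\le t_2$. Put $A_k=P_kx^{k+1}v_{k+1}^2$ and $B_k=P_kx^{k-1}v_k^2$, and assume $\sum(A_k+k^2B_k)<\infty$. Then*

$$\sum_{k\ge0}\big(2A_k-2k\sqrt{A_kB_k}+k(k-1)B_k\big)\ge\frac1{32}\sum_{k\ge0}\big(A_k+k(k-1)B_k\big).$$

*Proof.* Call the summands on the left $Q_k$, and note that $B_{k+1}=t_kA_k/x$. We have $Q_0=2A_0$ and

$$Q_1\ge2A_1-A_0-\frac{t_0}xA_1\ge2A_1-A_0-\frac1{32}(A_1+B_2).$$

If $x\ge t_1$ then $B_2\le A_1$, and if $x\le t_1$ then $A_2\le B_3$. Since $Q_2=2(\sqrt{A_2}-\sqrt{B_2})^2$, we obtain

$$A_2+B_2\le3\min(A_2,B_2)+Q_2\le3(A_1+B_3)+Q_2 .$$

As $Q_2\ge0$, this gives $Q_2\ge\frac18(A_2+B_2)-\frac38(A_1+B_3)$.

For $k\ge3$ the arithmetic–geometric mean inequality and $\sqrt{k/(2k-2)}\le7/8$ give $Q_k\ge\frac18(2A_k+k(k-1)B_k)$. Adding these bounds proves the lemma. ∎

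**Proposition 2.4.** *Let $0\le h'\le h$ and write $\mathcal A^x_{h'}=\sum_j\big(g_jy_j\partial_j^2+(a_j-\bar my_j)\partial_j\big)$. For $u\in\mathcal G$, at the point $x$,*

$$\mathcal A_{h'}\mathcal E[u]-2\mathcal E[u,\mathcal A^x_{h'}u]\ge\tfrac1{32}\mathcal D^{g,a}[u]-C\sqrt\epsilon\,\mathcal D[u].$$

*Proof.* We have $\partial^\alpha(y_j\partial_j^2u)=y_ju_{\alpha+2e_j}+\alpha_ju_{\alpha+e_j}$. The left side therefore equals $\sum_{\alpha,j}w_\alpha(\mathrm I+\mathrm{II}+\mathrm{III})$, where

$$\begin{aligned}
\mathrm I&=g_j\Big(2x_ju_{\alpha+e_j}^2+2\alpha_ju_\alpha u_{\alpha+e_j}+\frac{\alpha_j(\alpha_j-1)}{x_j}u_\alpha^2\Big),\\
\mathrm{II}&=\Big(a_j\Big(\frac{\alpha_j}{x_j}+\partial_j\log p_\alpha\Big)+\bar m\,(\alpha_j-x_j\partial_j\log p_\alpha)\Big)u_\alpha^2,\\
\mathrm{III}&=g_j\Big(x_j\frac{\partial_j^2p_\alpha}{p_\alpha}u_\alpha^2+2(\partial_j\log p_\alpha)(\alpha_ju_\alpha^2+2x_ju_\alpha u_{\alpha+e_j})\Big).
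\end{aligned}$$

*Term I.* Fix $j$ and $\alpha$ with $\alpha_j=0$. Apply Lemma 2.3 at $x_j$ with $P_k=p_{\alpha+ke_j}x^\alpha$ and $v_k=u_{\alpha+ke_j}$. Here

$$t_0\le2\ell_n^2\sigma_j,\qquad t_1=T\ell_{n+1}^2s_j\ge128\,\ell_n^2s_j,\qquad t_2=T^2\ell_{n+2}^2s_j\ge t_1.$$

If $x_j\ge64\sigma_j$, then $32t_0\le x_j$. Otherwise $\epsilon x_j\le\sigma_j$, so $s_j\ge\sigma_j/2$ and $32t_0\le t_1$. Hence $\sum w_\alpha\mathrm I\ge\frac1{32}\mathcal D^{g,0}[u]$.

*Term II.* The numbers $a_j$, $\bar m$ and $\bar mx_j$ are bounded. Lemma 2.2 and the bound $1\le C\epsilon^2\Lambda_\alpha$ for $\alpha\ne0$ give

$$\mathrm{II}\ge\big(a_j1_{\{\alpha_j\ge1\}}/x_j-C\epsilon n\Lambda_\alpha\big)u_\alpha^2.$$

By Lemma 2.1(c), $\sum w_\alpha\mathrm{II}\ge\mathcal D^{0,a}[u]-C\epsilon\mathcal D[u]$.

*Term III.* Since $g_j\le C\bar c_j$,

$$|\mathrm{III}|\le CnN(p_\alpha)u_\alpha^2+C\big(N(p_\alpha)u_\alpha^2\big)^{1/2}\big(\bar c_jx_ju_{\alpha+e_j}^2\big)^{1/2}.$$

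As $n^3\le\ell_n^{-2}$, Lemmas 2.2 and 2.1(c) give $\sum w_\alpha|\mathrm{III}|\le C\sqrt\epsilon\,\mathcal D[u]$. ∎

### 2.3. Variable coefficients

Let $x\in\mathbb B$. By Lemma 2.1(b) and the bound $\binom{\alpha+\mu}\mu\ell_n\cdots\ell_{n+r-1}\le r!^{-3}$,

$$\binom{\alpha+\mu}{\mu}^2\ell_{n+r}^2\pi_{\alpha+\mu}\le\frac{(Ch)^{2r}}{r!^6}\,\ell_n^2\pi_\alpha .$$

For $\mu=e_k$ the left side is also at most $Ch^2x_k\ell_n^2w_\alpha$. Leibniz's rule and the triangle inequality therefore yield

$$\|\psi F\|\le\sum_\mu\frac{(Ch)^r}{r!^3}|\psi_\mu(x)|\,\|F\|,\tag{9}$$

and in this sum the term $\mu=e_k$ may be replaced by $Ch\sqrt{x_k}\,|\partial_k\psi(x)|\,\|F\|_w$. Outside $\mathbb B$ our multipliers are locally constant, and these bounds are trivial.

Put $\phi_j=y_j\partial_j^2u$. The lower bound in Lemma 2.1(a), applied term by term, gives

$$\begin{gathered}
\bar c_j\big(\sigma_j\|\phi_j\|^2+h^2\|\phi_j\|_w^2\big)+\beta_j^h\big(\sigma_j\|\partial_ju\|^2+h^2\|\partial_ju\|^2_w\big)\le C\mathcal R[u],\\
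\epsilon^{-2}h^4\|\phi_j\|^2\le C\min(\mathcal R[u],\mathcal V[u]),\qquad h^2\|y_j\partial_ju\|^2\le C\mathcal R[u]\ \text{ on }\mathbb B.
\end{gathered}\tag{10}$$

For example, $\sigma_j\|\phi_j\|^2$ and $h^2\|\phi_j\|_w^2$ are both at most

$$2\sum_\alpha w_{\alpha+e_j}\big(x_ju^2_{\alpha+2e_j}+\alpha_j^2u^2_{\alpha+e_j}/x_j\big).$$

The last bound in (10) also uses $n\ell_n\le1$.

Below, $\iota=1$ if $h'<h$ and $\iota=0$ if $h'=h$.

**Lemma 2.5.** *For $0\le h'\le h$ and $u\in\mathcal G$, at the point $x$,*

$$\|(\mathcal A_h-\mathcal A^x_{h'})u\|^2\le C\epsilon^{-1}\mathcal R[u]+C\iota\,\epsilon^{-2}\min(\mathcal R[u],\mathcal V[u]).$$

*Proof.* Write

$$\gamma_j^hc_j^h-\gamma_j^{h'}(x)c_j^{h'}(x)=\big(\gamma_j^h-\gamma_j^{h'}(x)\big)c_j^{h'}(x)+\gamma_j^h\big(c_j^h-c_j^{h'}(x)\big).$$

Apply (9) with (3)–(5), using the alternative bound for the first derivatives of $c_j^h$. The product of this coefficient with $\phi_j$ then has norm at most

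$$Ch^{1/2}c_j^h\|\phi_j\|+Ch(c_j^h)^{1/2}\|\phi_j\|_w.$$

By (7), $h(c^h_j)^2\le2\epsilon^{-1}\sigma_j\bar c_j$. So (10) bounds this expression by $C(\epsilon^{-1}\mathcal R[u])^{1/2}$.

In the same way, $\|(\beta_j^h-\beta_j^{h'}(x))\partial_ju\|$ is at most $Ch(\beta_j^h)^{1/2}\|\partial_ju\|_w$ for $j\notin J$, and at most $Ch\|\partial_ju\|$ for $j\in J$. The term containing $m$ has norm at most $Ch\|y_j\partial_ju\|1_{\mathbb B}$. By (8) and (10), each of these is at most $C(\epsilon^{-1}\mathcal R[u])^{1/2}$.

The remaining term is $\epsilon^{-2}(h^2-h'^2)\sum_j\phi_j$, and the second line of (10) applies to it. ∎

**Proposition 2.6.** *One can fix $\epsilon$ so that the following holds. If $0\le h'\le h$, $\lambda\ge C\eta^{-2}$, $u\in\mathcal G$ and $F=(\lambda-\mathcal A_h)u$, then*

$$(\lambda-\mathcal A_{h'})\mathcal E[u]+C^{-1}\mathcal D[u]\le C[F]+C\iota\,\mathcal V[u].\tag{11}$$

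*Proof.* We omit the argument $u$ of the forms. With $g,a$ as in Proposition 2.4, the bounds (3) and (8) give $\mathcal D\le C(\mathcal D^{g,a}+\iota\mathcal V)$.

Let $G=(\mathcal A_h-\mathcal A_{h'}^x)u$. Since $|G(x)|\le\eta^{-1}\|G\|$, Lemmas 2.1 and 2.5 give

$$|\mathcal E[u,G]|\le C\sqrt\epsilon\,\mathcal D+C\iota\sqrt{\mathcal D\mathcal V}+C(\epsilon\eta)^{-1}|u|\sqrt{\mathcal D}.$$

Combine this with Proposition 2.4 and Young's inequality. For some $c>0$ independent of $\epsilon$,

$$\mathcal A_{h'}\mathcal E-2\mathcal E[u,\mathcal A_hu]\ge(2c-C\sqrt\epsilon)\mathcal D-C\iota\mathcal V-C(\epsilon\eta)^{-2}u^2.$$

Fix $\epsilon$ with $C\sqrt\epsilon\le c$. Now substitute $\mathcal A_hu=\lambda u-F$. By Lemma 2.1(d),

$$2|\mathcal E[u,F]|\le\tfrac\lambda2u^2+\tfrac c2\mathcal D+C[F].$$

Since $u^2\le\mathcal E$, (11) follows. ∎

### 2.4. Comparison of the forms

In this subsection $q=1/2$. The first lemma controls $\mathcal V$, which accounts for the dissipation supplied by the regularization.

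**Lemma 2.7.** *There is a constant $\eta_0\in(0,1]$ such that $\mathcal V_{h,\eta_0}[u]\le C\sup\mathcal E_{h,1}[u]$ for all $u\in\mathcal G$.*

*Proof.* Take the weights with $\eta=1$, and let $M=\sup\mathcal E_{h,1}[u]$. Passing to $\eta_0$ multiplies $w_\alpha$ by $\eta_0^{2n}$. It therefore suffices to bound the $\alpha$th term of $\mathcal V_{h,1}[u]$ by $C^{n+1}M$.

By Lemma 2.1(a), $h^2x_jw_\alpha u^2_{\alpha+e_j}\le\ell_n^{-2}M\le C^{n+1}M$. It remains to prove that, for $k=\alpha_j\ge1$,

$$(\sigma_j/x_j)\,w_\alpha u_\alpha^2\le C^nM.\tag{12}$$

Let $\sigma=\sigma_j(x)$ and $t_0=x_j/\sigma$. We may assume $t_0<1$. For $t\in[t_0,1]$ let $x(t)$ be $x$ with its $j$th coordinate replaced by $t\sigma$.

This segment has length at most $Ch$, and each $\sigma_l$ is comparable to $h^2+hc_l$. So all $\sigma_l$ and $s_l$ vary along it by bounded factors, and $s_j$ is comparable to $\sigma$. Consequently

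$$w_{\alpha+ie_j}(x(t))\ge C^{-n}w_\alpha(x)\,(t/t_0)^k(t\sigma^2)^i,\qquad i=0,1,2.$$

The function $f(t)=(w_\alpha(x)t_0^{-k})^{1/2}u_\alpha(x(t))$ thus satisfies $|f^{(i)}(t)|\le C^n\sqrt M\,t^{-(k+i)/2}$. Taylor's formula at $1$ gives

$$|f(t_0)|\le|f(1)|+|f'(1)|+\int_{t_0}^1t|f''(t)|\,dt\le C^n\sqrt M\,t_0^{-(k-1)/2},$$

which is (12). ∎

**Lemma 2.8.** *There is a constant $\delta_0>0$ such that, for $0<\delta\le\delta_0$,*

$$\mathcal R_{\delta h,1}[u]\le C\delta\,\mathcal R_{h,\eta_0}[u],\qquad[F]_{\delta h,1}\le C(\lambda^{-1}+\delta)\|F\|^2_{h,\eta_0},$$

*with $C$ independent of $\delta$.*

*Proof.* Mark the quantities at $(\delta h,1)$ by a prime, and leave those at $(h,\eta_0)$ unmarked. Since $\sigma_j$ is comparable to $h^2+hc_j$, we have $\sigma_j'\le C\delta\sigma_j$. Hence $s_j'\le C\delta s_j$ and $S'_\alpha\le C\delta^{-1}S_\alpha$.

For $\alpha\ne0$ the product defining $\pi_\alpha$ contains at least one factor $h^2$. Therefore $\pi'_\alpha\le\delta(C\delta)^n\pi_\alpha$ and $w_\alpha'\le(C\delta)^nw_\alpha$. By (3), also $\bar c_j'\le C\bar c_j$ and $\beta_j^{\delta h}\le C\beta_j^h$. Both claims follow, because $\mathcal R$ and $\|\cdot\|_\circ$ involve only weights with $\alpha\neq0$. ∎

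## 3. PROOF OF UNIQUENESS

For $G\ge0$ and $0\le h\le\epsilon$ let

$$\mathcal K_h(G)=\sup E\int_0^\infty e^{-\lambda t}G(x_t)\,dt,\qquad\overline{\mathcal K}_h(G)=\sup_{0\le h'\le h}\mathcal K_{h'}(G).$$

The first supremum is over all solutions for $\mathcal A_h$, with any initial law. Such solutions exist from every point, by Subsection 1.5. From now on $\lambda$ is large enough for (11) to hold with $\eta=\eta_0$ and with $\eta=1$.

**Lemma 3.1.** *Let $h>0$, $u\in\mathcal G$ and $F=(\lambda-\mathcal A_h)u$. For every $q\in[1/2,1)$,*

$$\sup\mathcal E_{h,1}[u]+\mathcal K_h(\mathcal R_{h,1}[u])\le C\,\mathcal K_h([F]_{h,1}).\tag{13}$$

*For $q=1/2$,*

$$\overline{\mathcal K}_h(\mathcal R_{h,\eta_0}[u])\le C\,\overline{\mathcal K}_h([F]_{h,1}).\tag{14}$$

*Proof.* The function $\mathcal E[u]$ is bounded and $C^2$. For any solution for $\mathcal A_{h'}$, Itô's formula, localization and (11) give

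$$E\,\mathcal E[u](x_0)+C^{-1}E\int_0^\infty e^{-\lambda t}\mathcal D[u](x_t)\,dt\le CE\int_0^\infty e^{-\lambda t}\big([F]+\iota\mathcal V[u]\big)(x_t)\,dt.$$

Taking $h'=h$ and $\eta=1$ proves (13). For (14) take $\eta=\eta_0$, use $[F]_{h,\eta_0}\le[F]_{h,1}$, and bound $\mathcal V$ by Lemma 2.7 and (13). ∎

**Lemma 3.2.** *For $h>0$ the operator $\lambda-\mathcal A_h$ maps $\mathcal G$ onto $\mathcal G$.*

*Proof.* In this proof $\eta=1$, and constants may depend on $h$.

*Control of the seminorms.* Each $|u|_\zeta$ is bounded by a multiple of $\sup\mathcal E[u]^{1/2}$, once $q$ is close enough to $1$. Indeed, $w_\alpha\ge\rho_n^2h^{2n}x^\alpha$, so for any $\zeta'>0$ we control $e^{-\zeta'n^2}x^{\alpha/2}|u_\alpha|$ in this way. In each coordinate with $x_j<1$, expand $u_\alpha$ about $x_j=1$ with integral remainder of order $\alpha_j+2$. The kernel of the remainder is at most $y_j^{\alpha_j+1}$, which is exactly the weight of the derivative of order $2\alpha_j+2$ that it multiplies. Only derivatives of total order at most $2n+2d$ occur, so the claim follows.

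*Constant coefficients.* Suppose $\mathcal A_h=\sum_j(g_jx_j\partial_j^2+a_j\partial_j)$ with $g_j,a_j>0$. Its semigroup $P_t$ is that of independent Feller diffusions. At time $t$ the $j$th one is distributed as $g_jt$ times a Gamma variable of shape $a_j/g_j+\Pi$, where $\Pi$ is Poisson with mean $x_j/(g_jt)$. Differentiating gives $\partial^\alpha P_tF=P_t^\alpha F_\alpha$, where $P^\alpha$ has drifts $a_j+\alpha_jg_j$.

Under $P^\alpha$, Itô's formula for $(1+x_t^{(j)})^{1/2}$ shows that

$$\Big(\frac{1+x_j}{1+x_t^{(j)}}\Big)^{1/2}\le1+Ct+|M_t|,$$

where $M$ is a continuous martingale with $\langle M\rangle_t\le Ct$ and $C$ does not depend on $\alpha$. The $k$th moment of the right side is at most $(Ck(1+t))^k$. Hence, for $F\in\mathcal G$, the function $u=\int_0^\infty e^{-\lambda t}P_tF\,dt$ lies in $\mathcal G$. It satisfies $\mathcal A_hu=\lim_{t\downarrow0}(P_tu-u)/t=\lambda u-F$.

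*The method of continuity.* For $\tau\in[0,1]$ consider the data

$$\tau\gamma_j+1-\tau,\qquad\tau c_j+1-\tau,\qquad\tau\beta_j+1-\tau,\qquad\tau m.$$

They satisfy (H) with uniform bounds, and we take all earlier constants to be valid for this whole family. Let $L^\tau$ be the corresponding operator $\mathcal A_h$. We have just treated $L^0$.

Suppose that $\lambda-L^\tau$ is onto, and use the forms and the functional $\mathcal K_h$ belonging to $\tau$. By (9) and (10),

$$[(L^{\tau'}-L^\tau)u]\le C|\tau'-\tau|^2\,\mathcal R[u].$$

Given $F\in\mathcal G$, choose $v^i\in\mathcal G$ with $(\lambda-L^\tau)v^0=F$ and $(\lambda-L^\tau)v^{i+1}=(L^{\tau'}-L^\tau)v^i$. By (13), the numbers $\sup\mathcal E[v^i]+\mathcal K_h(\mathcal R[v^i])$ decay geometrically once $|\tau'-\tau|$ is below a threshold independent of $\tau$ and $q$. So $\sum_iv^i$ converges in $\mathcal G$, and its sum $u$ solves $(\lambda-L^{\tau'})u=F$. Finitely many steps reach $\tau=1$. ∎

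**Proposition 3.3.** *The key estimate (6) holds for all sufficiently large $\lambda$ and all $f\in\mathcal G$.*

*Proof.* Let $q=1/2$ and $h_k=\epsilon\delta^k$, with $\delta\le\delta_0$ to be chosen. By Lemma 3.2 there are $u^k\in\mathcal G$ with $(\lambda-\mathcal A_{h_k})u^k=f$. Put

$$R_k=\overline{\mathcal K}_{h_k}\big(\mathcal R_{h_k,\eta_0}[u^k]\big)<\infty.$$

Fix $k\ge1$ and write $h=h_{k-1}$, $u=u^{k-1}$ and $v=u^k-u$. For any $x$,

$$F:=(\lambda-\mathcal A_{\delta h})v=(\mathcal A_{\delta h}-\mathcal A_0^x)u-(\mathcal A_h-\mathcal A_0^x)u.$$

To the first term apply Lemma 2.5 at $(\delta h,1)$ and then Lemma 2.8. To the second apply Lemma 2.8 and then Lemma 2.5 at $(h,\eta_0)$. At the point $x$ this gives

$$[F]_{\delta h,1}\le C(\lambda^{-1}+\delta)\,\mathcal R_{h,\eta_0}[u].$$

Since $\overline{\mathcal K}_{\delta h}\le\overline{\mathcal K}_h$, the bound (14) yields

$$\overline{\mathcal K}_{\delta h}(\mathcal R_{\delta h,\eta_0}[v])\le C(\lambda^{-1}+\delta)R_{k-1}.$$

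Also $\mathcal R_{\delta h,\eta_0}[u]\le\mathcal R_{\delta h,1}[u]\le C\delta\,\mathcal R_{h,\eta_0}[u]$. As $u^k=u+v$, we conclude that

$$R_k\le C(\lambda^{-1}+\delta)R_{k-1}\le R_{k-1}/4$$

for small $\delta$ and large $\lambda$. Finally, Lemma 2.5 with $h'=0$ gives $|(\mathcal A_{h_k}-\mathcal A)u^k|^2\le C\mathcal R_{h_k,\eta_0}[u^k]$. This proves (6). ∎

*Proof of Theorem 1.3.* By Step 1 we may assume (H). The functions $u^k$ and $\mathcal Au^k$ are bounded, so every solution of $MP(\mathcal A,\nu)$ satisfies

$$\int u^k\,d\nu=E\int_0^\infty e^{-\lambda t}\big(f+(\mathcal A_{h_k}-\mathcal A)u^k\big)(x_t)\,dt.$$

By (6) and Cauchy–Schwarz,

$$E\int_0^\infty e^{-\lambda t}f(x_t)\,dt=\lim_k\int u^k\,d\nu,$$

and the right side does not depend on the solution. This holds for all large $\lambda$. The space $\mathcal G$ contains the functions $e^{-\langle z,x\rangle}$, $z\in(0,\infty)^d$. Hence the one-dimensional distributions are unique for every $\nu$, and uniqueness in law follows from [8, Theorem 4.4.2]. ∎

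*Proof of Corollary 1.4.* Near a regular point the coefficients agree with coefficients satisfying (H), for which the problem is well posed. Near a point of the second kind, replace $\gamma_j$ and $b_j$ by $\chi\gamma_j+1-\chi$ and $\chi b_j+1-\chi$. If the support of $\chi$ is small, the new coefficients are Hölder and satisfy Hypothesis 1.1 and (2) everywhere, so Kliem's theorem applies to them. The localization of Step 1 completes the proof. ∎

## 4. OPTIMALITY OF THE EXPONENTS

We prove Theorem 1.5. Example (a) is of Peano type, like the counterexample in [4], but its non-Lipschitz drift is produced by averaging. Examples (c) and (d) use the classical time-change construction.

The coefficients are specified near the relevant states and are joined to the constant $1$ by smooth cut-offs. A solution constructed up to a stopping time is continued by any solution afterwards.

*Proof of (a).* Take $d=4$, the edges $(1,2)$ and $(1,4)$, and $x^0=(0,1,1,1)\in\mathcal S$. Write $(t,z,y)=(x_2-1,x_3-1,x_4-1)$. For an integer $N\ge3$ put

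$$D=N-2,\qquad A=k(N+1)+1,\qquad P=A+D+1.$$

Choose $N$ so large that $D/P>\vartheta$, which is possible because $D/P\to1/(k+1)$.

Let $H(v)=\max(-1,\min(1,4Pv))$. For $t>0$ define

$$\psi=t^DH(y/t^P)\cos(z/t^N),\qquad b_4=t^A\cos(z/t^N),$$

and let both vanish for $t\le0$. Put $b_1=b_3=0$, $b_2=1$, $\gamma_1=\gamma_2=\gamma_4=1$ and $2x_3\gamma_3=(1+\psi)^{-1}$.

Since $A>k(N+1)$, we have $b_4\in C^k$. Since $|\psi|\le t^D$ and $|\nabla\psi|\le Ct^{D-P}$, we have $\psi\in C^{D/P}$; use the first bound for increments larger than $t^P/2$ and the second for smaller ones. Condition 2 of Definition 1.2 is vacuous.

Let $x^{(1)}\equiv0$. Then $x^{(2)}_t=1+t$, and the system reduces to

$$dZ_t=(1+\psi(t,Z_t,Y_t))^{-1/2}\,dB_t,\qquad dY_t=t^A\cos(Z_t/t^N)\,dt,\qquad Z_0=Y_0=0.\tag{15}$$

For each choice of sign, take a weak solution on $[0,1/2]$ of (15) with $H$ replaced by the constant $\pm1$. We claim that for $a>0$ and $\omega\in\{1,2\}$, almost surely as $t\downarrow0$,

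$$\int_0^ts^a\cos(\omega Z_s/s^N)\,d\langle Z\rangle_s=O(t^{a+N}).\tag{16}$$

To see this, apply Itô's formula to $G=-2\omega^{-2}t^{a+2N}\cos(\omega z/t^N)$. The integrand in (16) is $\frac12G_{zz}$, and $G_t=O(t^{a+N-1})$. The martingale term has quadratic variation $O(t^{2(a+N)+1})$, so it is $O(t^{a+N})$ by the law of the iterated logarithm.

Now $ds=(1\pm s^D\cos(Z_s/s^N))\,d\langle Z\rangle_s$ and $A+N=P+1$. Hence (16) gives

$$Y_t=\pm\frac12\int_0^ts^{A+D}\,d\langle Z\rangle_s+O(t^{P+1})=\pm\frac{t^P}{2P}(1+o(1)).$$

So $H(Y_t/t^P)=\pm1$ up to an almost surely positive stopping time, and until then both processes solve (15) itself. Under one of them $x_t^{(4)}>1$ for all small $t>0$, and under the other $x^{(4)}_t<1$. ∎

*Proof of (b).* Take $d=2$, the edge $(1,2)$, $\gamma_1=\gamma_2=1$, $b_1=0$, $b_2=|x_2-1|^\vartheta$ and $x^0=(0,1)$. With $x^{(1)}\equiv0$, the second coordinate follows Peano's equation, which has several solutions. ∎

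*Proof of (c).* Let $p=1+\vartheta$. Take $d=3$, the edges $(1,2)$ and $(2,3)$, and $x^0=(1,0,1)\in\mathcal S$. For $x_3$ near $1$ put $b_1=b_3=0$, $b_2=|x_3-1|^p$, $\gamma_1=\gamma_2=1$ and $2x_3\gamma_3=1$.

One solution has $(x^{(2)},x^{(3)})\equiv(0,1)$, while $x^{(1)}$ is a Feller diffusion that dies in finite time. It therefore suffices to find a nonconstant solution from $(0,0,1)$.

Let $W$ be a Brownian motion and $U_v=(2\int_0^v|W_s|^pds)^{1/2}$. Jensen's inequality gives $U_1\ge|\int_0^1W_s\,ds|^{p/2}$, so $EU_1^{-1}<\infty$ because $p<2$. By scaling, $EU_v^{-1}=Cv^{-1/2-p/4}$, which is integrable at $0$. Let $v(t)$ be the inverse of $v\mapsto\int_0^vU_s^{-1}ds$, and put $x^{(2)}_t=U_{v(t)}$ and $x_t^{(3)}=1+W_{v(t)}$. Then

$$dx_t^{(2)}=|x_t^{(3)}-1|^p\,dt,\qquad d\langle x^{(3)}\rangle_t=x^{(2)}_t\,dt,$$

as required. ∎

*Proof of (d).* Take $d=2$ and $x^0=(1,1)$. Near $x^0$ put $b_j=0$, $2x_j\gamma_j=1$ and $c_j=|x-x^0|^{1+\vartheta}$. The constant path is a solution. For a planar Brownian motion $W$, the clock $\int_0^v|W_s|^{-1-\vartheta}ds$ has finite mean. Time-changing $x^0+W$ by its inverse gives a second solution. ∎

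**Remark 4.1.** Multiplicative networks are treated in [10, Remark 1.9] under a restriction on the graph. That restriction cannot simply be dropped for general Hölder coefficients, even under (2).

In example (a), replace type $1$ by $M>4P$ types with $c_i=\gamma_i=b_i=1$, started at $0$, and let $c_2=c_4$ be the product of their masses. Each mass is almost surely $O(t^{1/2})$, so the martingale parts of $x^{(2)}$ and $x^{(4)}$ are $O(t^{M/4})=o(t^P)$. The function $t^A\cos(z/t^N)(1\pm t^D\cos(z/t^N))$ is Lipschitz in $t$. The asymptotics of $Y$ are therefore unchanged, and uniqueness fails. By Theorem 1.3, no restriction on the graph is needed when all points are regular.
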